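\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}

\title{Looijenga line bundles and the isometries of a quadratic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

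\begin{abstract}
We give a short proof of the theorem of Rezk which obtains Looijenga line
bundles from the extended gauge group, over a genus 1 surface, of a
$K(\Z,2)$-central extension of a torus. The group of components acts on the
fundamental group preserving a quadratic function, and we show that this
forces both its group law and its action. No Whitehead or Samelson product
needs to be computed.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove the main theorem of \cite{Rez}, which finds Looijenga
line bundles in the cohomology of the classifying spaces of certain extended
gauge groups. Our observation is that the formulas in that theorem are
dictated by the invariance of a single quadratic function.

\subsection{Extended gauge groups and elliptic curves}

For a closed orientable surface $\Sigma$ of genus 1 and a topological group
$G$, put
\[
\W(G):=\Map(\Sigma,G)\rtimes\Diff(\Sigma).
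\]
The group of components $\overline{\W}(G)$ acts, through conjugation, on the
cohomology of the classifying space of the identity component $\W_0(G)$.
Rezk observed that for $G=U(1)$ this action encodes the universal complex
elliptic curve. His main theorem treats an extension of $U(1)^k$ by
$K(\Z,2)$. The action then encodes a Looijenga line bundle \cite{Loo}, the
object by which one twists Grojnowski's equivariant elliptic cohomology
\cite{Gro}.

The proof in \cite[\S\S6--10]{Rez} starts from an explicit cocycle model for
$G$. It computes the Samelson products of the extended gauge group by means of
suspension and desuspension maps and cup and slant products, and converts
them into Whitehead products, keeping track of signs throughout.

\subsection{The method of this paper}

For any topological group $W$, the Hopf map gives a natural quadratic function
$q\colon\pi_1W\to\pi_2W$. We apply its naturality to an extended gauge group
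$W$ in three ways.
\begin{enumerate}
\item Restriction to two subgroups determines $q$ except for one bilinear
term.
\item Conjugation preserves $q$. Solving this equation gives a homomorphism
from the components of the gauge group to an explicit Heisenberg group.
\item The bilinear term must be shown to be a perfect pairing, and the
homomorphism to be bijective. Neither assertion changes if we add a hyperbolic
plane to $\pi_1G$, and then both follow from (2) by comparing ranks.
\end{enumerate}
The argument works for any model of $G$. It also proves the coordinate-free
version of the theorem, for tori of all dimensions.

\subsection{Remarks on earlier work}

Both theorems below are Rezk's, as is the plan of obtaining the cohomology
ring from $q$. I know of no proof of the full result besides his, but parts of
it have been approached in other ways. For $G=K(\Z,2)$, the homotopy type of
$B\W_0(G)$ was found in the study of T-duality by Bunke, Rumpf and Schick
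\cite{BRS}, who also let the isometries of its $k$-invariant act on it. The
rational cohomology ring can be extracted from the Sullivan models of Sati and
Voronov \cite{SV1,SV2}; these do not determine the integral group
$\overline{\W}(G)$. For the Heisenberg group $\pi_1\Map(\Sigma,S^2)$, see
\cite{LT} and \cite{KSS}.

The algebra we use is classical. The isometries in \eqref{eq:action} are
products of Eichler transvections, and give the usual realization of a Jacobi
group inside an orthogonal group \cite[\S3]{GHS}. The device of recovering the
last coordinate of a transformation from an invariant form is familiar from
translations in affine Weyl groups; compare \cite[\S6.5]{Kac} and
\cite[\S4.9]{PS}. What we add is that this device, together with step (3),
replaces the homotopy theoretic calculation.

\subsection{Organization}

We state Rezk's theorem in \S\ref{sec:statement} and set up the quadratic
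algebra in \S\ref{sec:quadratic}. In \S\ref{sec:general} we state the
coordinate-free version and deduce the theorem from it. Steps (1)--(3) are
carried out in \S\ref{sec:proof}.

\subsection{Conventions}

A \textbf{lattice} is a finitely generated free abelian group. As in
\cite{Rez}, the symbol $\propto$ denotes a left action. Spaces are compactly
generated. We model the loop space of a based connected space by the
realization of its Kan loop group \cite[Ch.~V]{GJ}, which is a topological
group and a CW-complex, and is functorial in based maps. Any other group model
is joined to this one by homomorphisms which are weak equivalences, so the
choice does not affect our statements.

\section{Rezk's theorem}\label{sec:statement}

\subsection{Central extensions of tori}

Let $B$ and $C$ be lattices. A function $\phi\colon B\to C$ is
\textbf{quadratic} if $\phi(y)=\omega(y,y)$ for some bilinear
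$\omega\colon B\times B\to C$, called a \textbf{bilinear extension} of $\phi$.
Its \textbf{Hessian} is
\[
\beta(y,y'):=\phi(y+y')-\phi(y)-\phi(y')=\omega(y,y')+\omega(y',y).
\]
The quadratic functions form the group
$\Sym^2(B^*)\otimes C=H^4(K(B,2);C)$. We write $G_\phi$ for the loop group of
the homotopy fiber of a map $K(B,2)\to K(C,4)$ representing $\phi$. It is
connected, with $\pi_1=B$, $\pi_2=C$, and no higher homotopy. When $B=\Z^k$
and $C=\Z$, it is the $K(\Z,2)$-central extension of $U(1)^k$ classified by
$\phi$.

In the following statement $t=(t_1,t_2)$ is treated as a column, while
$x=(x_1,x_2)$ and $m=(m_1,m_2)\in(\Z^k)^2$ are treated as rows. Thus
$mt=m_1t_1+m_2t_2$.

\begin{thm}[{\cite[Theorem 3.7]{Rez}}]\label{thm:main}
Let $\phi\colon\Z^k\to\Z$ be quadratic, with Hessian $\beta$ and a chosen
bilinear extension $\omega$, and let $G=G_\phi$.
\begin{enumerate}
\item There is an isomorphism $\overline{\W}(G)\approx GL_2(\Z)\ltimes E$.
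Here $E$ is the central extension of $\Hom(\Z^2,\Z^k)$ by $\Z$ with
multiplication
\[
(m,n)(m',n')=\bigl(m+m',\;n+n'+\omega(m_1,m_2')-\omega(m_2,m_1')\bigr),
\]
and $A\in GL_2(\Z)$ acts on it by $A\propto(m,n)=(mA^{-1},\,n/\det A)$.
\item There is an isomorphism of graded rings, with all generators in degree
$2$,
\[
H^*(B\W_0(G);\C)\approx
\C[t_1,t_2,y_1,\dots,y_k,x_1,x_2]/(\phi(y)+t_1x_1+t_2x_2).
\]
\item Under these isomorphisms, the elements $n=(0,n)$, $m=(m,0)$ and $A$ act
on cohomology (from the right) by the substitutions
\begin{align*}
n\propto(t,y,x)&=(t,\;y,\;x_1-nt_2,\;x_2+nt_1),\\
m\propto(t,y,x)&=\bigl(t,\;y+mt,\;
  (x_i-\beta(y,m_i)-\omega(mt,m_i))_{i=1,2}\bigr),\\
A\propto(t,y,x)&=(At,\;y,\;xA^{-1}).
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
The arXiv version of \cite{Rez}, whose numbering we follow, prints $n$ in
place of $n/\det A$ in (1). This is a misprint. The determinant is present in
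\S3.1 and Theorem 7.6 there, and (3) requires it: conjugation by
$\operatorname{diag}(1,-1)$ turns the substitution for $n$ into that for $-n$.
\end{rem}

\begin{rem}
We recall from \cite[\S3]{Rez} how the line bundle appears. Take the part of
the quadric in (2) where $\R t_1+\R t_2=\C$, and divide by scalars and by
$\Z\subseteq E$. The quotient has coordinates $\tau=t_1/t_2$, $z=y/t_2$ and
$u=e^{2\pi ix_1/t_2}$. By (3), $m$ and
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ send
$(\tau,z,u)$ to
\[
\bigl(\tau,\;z+m_1\tau+m_2,\;ue^{-2\pi i[\beta(z,m_1)+\phi(m_1)\tau]}\bigr)
\quad\text{and}\quad
\Bigl(\frac{a\tau+b}{c\tau+d},\;\frac{z}{c\tau+d},\;
ue^{2\pi ic\phi(z)/(c\tau+d)}\Bigr).
\]
The multipliers of $u$ are the factors of automorphy of the Looijenga line
bundle of $\phi$.
\end{rem}

\section{Some quadratic functions and isometries}\label{sec:quadratic}

\subsection{The quadratic invariant of a group}\label{subsec:invariant}

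For a topological group $H$, precomposition with the Hopf map
$\eta\colon S^3\to S^2$ defines the \textbf{quadratic invariant}
\[
q_H\colon \pi_1H=\pi_2BH\longrightarrow\pi_3BH=\pi_2H.
\]
It is natural for continuous homomorphisms.

We need one classical fact about it \cite{Whi}. Suppose that $\pi_1H$ and
$\pi_2H$ are lattices and that the higher homotopy groups vanish, and let
$H_0$ be the identity component. Then \emph{$q_H$ is quadratic, and is the
$k$-invariant of $BH_0$ in $H^4(K(\pi_1H,2);\pi_2H)$.} Indeed, the
$k$-invariant is a quadratic function, whose value at $v$ is its pullback along
the map $\C P^2\to K(\pi_1H,2)$ extending $v$. This pullback is the obstruction
$v\circ\eta$ to extending $v\colon S^2\to BH_0$ over
$\C P^2=S^2\cup_\eta e^4$. In particular $q_{G_\phi}=\phi$. (The sign
convention for $k$-invariants is absorbed in the identification
$\pi_2G_\phi=C$.)

\subsection{A group of isometries}

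Fix $\phi\colon B\to C$ with Hessian $\beta$ and bilinear extension $\omega$,
and let $L$ be a third lattice. Put
\[
V:=L\oplus B\oplus\Hom(L,C),\qquad \phi^\sharp(t,y,x):=\phi(y)+x(t).
\]
Write $\Alt(L,C)$ for the lattice of alternating bilinear maps
$L\times L\to C$. For $m,m'\in\Hom(L,B)$ define an element of it by
\[
\omega(m\wedge m')(t,s):=\omega(mt,m's)-\omega(ms,m't),
\]
and define $\beta(m\wedge m')$ likewise. Since this is bilinear in $(m,m')$,
the rule
\[
(m,n)(m',n'):=(m+m',\;n+n'+\omega(m\wedge m'))
\]
makes $E:=\Hom(L,B)\times\Alt(L,C)$ a group. Its commutators are
\begin{equation}\label{eq:commutator}
[(m,n),(m',n')]=\bigl(0,\;\omega(m\wedge m')-\omega(m'\wedge m)\bigr)
=\bigl(0,\;\beta(m\wedge m')\bigr).
\end{equation}
For $(m,n)\in E$ and $A\in\Aut(L)$ we define endomorphisms of $V$ by
\begin{equation}\label{eq:action}
\begin{aligned}
(m,n)\propto(t,y,x)&:=\bigl(t,\;y+mt,\;x-\beta(y,m)-\omega(mt,m)+n(t,-)\bigr),\\
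A\propto(t,y,x)&:=(At,\;y,\;xA^{-1}),
\end{aligned}
\end{equation}
where $\beta(y,m)$ stands for $s\mapsto\beta(y,ms)$, and similarly for
$\omega(mt,m)$. They preserve $\phi^\sharp$, because
\begin{equation}\label{eq:expand}
\phi(y+mt)-\phi(y)=\beta(y,mt)+\omega(mt,mt).
\end{equation}

\begin{lemma}\label{lemma:algebra}
The first line of \eqref{eq:action} is an action of $E$ on $V$, and an element
of $E$ is determined by its effect on the summand $L$. In $\Aut(V)$ we have
\[
A\,(m,n)\,A^{-1}=\bigl(mA^{-1},\;n(A^{-1}-,A^{-1}-)\bigr).
\]
\end{lemma}

\begin{proof}
Apply $(m',n')$ and then $(m,n)$ to $(t,y,x)$, and subtract the result of
applying $(m+m',n+n')$. The difference lies in $\Hom(L,C)$, and its value at
$s$ is
\[
-\beta(m't,ms)+\omega(mt,m's)+\omega(m't,ms)=\omega(m\wedge m')(t,s).
\]
So we have an action. The images of the vectors $(t,0,0)$ determine first $m$
and then $n$. The last formula follows by substituting in \eqref{eq:action}.
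\end{proof}

\section{The general theorem}\label{sec:general}

Let $T:=L\otimes\R/\Z$, so that $\pi_1T=L$. The group $T\rtimes\Aut(L)$ acts
on $T$ by affine maps, and we set
\[
W^T(G):=\Map(T,G)\rtimes(T\rtimes\Aut(L)),\qquad
(h,f)(h',f')=\bigl(h\cdot(h'\circ f^{-1}),\;ff'\bigr).
\]

\begin{thm}[{\cite[Theorem 7.6]{Rez}}]\label{thm:general}
Let $W=W^T(G_\phi)$. Then $\pi_jW=0$ for $j\geq3$, and there are isomorphisms
\[
\pi_0W\approx\Aut(L)\ltimes E,\qquad \pi_1W\approx V,\qquad\pi_2W\approx C,
\]
where $\Aut(L)$ acts on $E$ by the formula of \eqref{lemma:algebra}. Under
these isomorphisms $q_W=\phi^\sharp$, and $\pi_0W$ acts on $\pi_1W$ by
\eqref{eq:action} and trivially on $\pi_2W$.
\end{thm}

Rezk phrases this in terms of $\pi_{j+1}BW=\pi_jW$, and writes
$\Hom(\Lambda_2L,C)$ and $n\nabla t$ for our $\Alt(L,C)$ and $n(t,-)$.

\begin{proof}[Proof of \eqref{thm:main}, given \eqref{thm:general}]
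Take $L=\Z^2$, $B=\Z^k$, $C=\Z$ and $\Sigma=T$. The inclusion
$T\rtimes GL_2(\Z)\to\Diff(T)$ is a weak equivalence \cite{EE}, and hence so
is $W\to\W(G)$. Use the coordinates $m_i=m(e_i)$ and $x_i=x(e_i)$, and identify
an integer $n$ with the alternating form $n(t_1s_2-t_2s_1)$. Then the
description of $\pi_0W$ becomes (1), and \eqref{eq:action} becomes the list of
formulas in (3).

By \S\ref{subsec:invariant} there is a fibration
$K(\Z,3)\to BW_0\to K(V,2)$ with $k$-invariant $\phi^\sharp$. The fiber has the
rational cohomology of $S^3$, so there is a Gysin sequence, with Euler class
\[
\pm\phi^\sharp=\pm(\phi(y)+t_1x_1+t_2x_2)\in H^*(K(V,2);\C)=\C[t,y,x].
\]
Multiplication by a non-zero polynomial is injective, and (2) follows. The
ring is generated by $H^2(BW_0;\C)=\Hom(\pi_1W,\C)$, so $\pi_0W$ acts on it by
substituting its action on $\pi_1W$. This proves (3).
\end{proof}

\begin{rem}
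For general $C$ we may apply the Gysin sequence to one coordinate of $C$ at a
time. Thus $H^*(BW_0;\Q)$ is the quotient of $\Sym(V^*\otimes\Q)$ by the
components of $\phi^\sharp$ whenever these form a regular sequence. They do if
$\operatorname{rank}C\leq\operatorname{rank}L$, since their zero locus has
codimension $\operatorname{rank}C$ where $t\neq0$, while $t=0$ has codimension
$\operatorname{rank}L$. Some such hypothesis should be added to
\cite[Corollary 7.8]{Rez}. For $L=\Z$, $B=0$, $C=\Z^2$ the components are
$tx_1$ and $tx_2$; the second kills $x_1$ modulo the first, so
$H^5(BW_0;\Q)\neq0$. Neither theorem is affected.
\end{rem}

\section{Computation of $\pi_*W$ from its quadratic invariant}\label{sec:proof}

\subsection{The homotopy groups}\label{subsec:groups}

Write $G=G_\phi$, $W=W^T(G)$ and $q=q_W$. We regard $G$ as the subgroup of
constant maps in $\Map(T,G)$, and let $M$ be the subgroup of maps with
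$g(0)=1$. Multiplication is a homeomorphism
$M\times G\times T\times\Aut(L)\to W$.

Sending $g\in M$ to the induced map $m_g$ of fundamental groups defines a
homomorphism $\pi_0M\to\Hom(L,B)$. It is onto: if $e_1,\dots,e_r$ is a basis of
$L$ and $\gamma_i$ is a loop in $G$ representing $me_i$, then
$g(s)=\gamma_1(s_1)\cdots\gamma_r(s_r)$ has $m_g=m$. So we have an exact
sequence
\begin{equation}\label{eq:extension}
1\to N\to\pi_0M\to\Hom(L,B)\to1.
\end{equation}
The maps with $m_g=0$ are those which lift to based maps into the universal
covering group $\widehat G$, and such lifts are unique. As $\widehat G$ is a
$K(C,2)$, whose multiplication induces addition in $H^2(-;C)$, we get
isomorphisms of groups
\begin{equation}\label{eq:NP}
N\approx H^2(T;C),\qquad P:=\pi_1M\approx H^1(T;C),
\end{equation}
and $\pi_jM=0$ for $j\geq2$. Therefore
\[
\pi_0W=\Aut(L)\ltimes\pi_0M,\qquad \pi_1W=L\oplus B\oplus P,\qquad\pi_2W=C,
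\]
and the higher homotopy groups of $W$ vanish.

\subsection{The quadratic invariant and the action}

We first apply naturality of $q$ to subgroups of $W$, and then to
conjugations.

\begin{prop}\label{prop:form}
There is a homomorphism $\lambda\colon P\to\Hom(L,C)$ such that
\[
q(t,y,p)=\phi(y)+(\lambda p)(t).
\]
That is, $q=\phi^\sharp\circ\rho$, where $\rho\colon\pi_1W\to V$ is given by
$\rho(t,y,p):=(t,y,\lambda p)$.
\end{prop}

\begin{proof}
The subgroups $T\times G$ and $\Map(T,G)$ of $W$ both retract homomorphically
onto $G$, by projection and by evaluation at $0$. The inclusions into $W$ and
the retractions all induce the identity of $C$ on $\pi_2$. By naturality,
$q(t,y,0)=\phi(y)=q(0,y,p)$. Since $q$ is quadratic,
\[
q(t,y,p)=q(t,y,0)+q(0,y,p)-q(0,y,0)+(\lambda p)(t),
\]
where $(\lambda p)(t)$ denotes the value of the Hessian of $q$ on $(t,0,0)$ and
$(0,0,p)$.
\end{proof}

\begin{prop}\label{prop:action}
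The group $\pi_0W$ acts trivially on $\pi_2W$. There is a homomorphism
$\Phi\colon\pi_0M\to E$, of the form $\Phi(g)=(m_g,n_g)$, such that
\[
\rho(g\propto v)=\Phi(g)\propto\rho(v),\qquad
\rho(A\propto v)=A\propto\rho(v)
\]
for all $v\in\pi_1W$, $g\in\pi_0M$ and $A\in\Aut(L)$.
\end{prop}

\begin{proof}
Conjugation by $A$ fixes $G$ pointwise, acts on $T$ by $A$, and preserves $M$.
It is therefore trivial on $\pi_2W$, and so preserves $q$. By
\eqref{prop:form} this says that $(\lambda(A\propto p))(At)=(\lambda p)(t)$,
which gives the formula for $A$.

Now let $g\in M$ and $m=m_g$. For $(h,\tau)\in\Map(T,G)\rtimes T$ we have
\[
g\,(h,\tau)\,g^{-1}=\bigl(s\mapsto g(s)h(s)g(s-\tau)^{-1},\;\tau\bigr).
\]
So under the projection of spaces $(h,\tau)\mapsto(\tau,h(0))$, conjugation by
$g$ covers the self-map $(\tau,\gamma)\mapsto(\tau,\gamma\,g(-\tau)^{-1})$ of
$T\times G$. The map $\tau\mapsto g(-\tau)^{-1}$ induces $m$ on $\pi_1$ and zero
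on $\pi_2$. Hence $g$ acts trivially on $\pi_2W$, and
\[
g\propto(t,y,p)=(t,\;y+mt,\;p')
\]
for some $p'\in P$ depending additively on $(t,y,p)$.

Consider the homomorphism $\delta\colon\pi_1W\to\Hom(L,C)$ defined by
\[
\delta(t,y,p):=\lambda p'-\lambda p+\beta(y,m)+\omega(mt,m).
\]
By \eqref{prop:form} and \eqref{eq:expand}, the invariance of $q$ under $g$ is
the identity
\[
\delta(t,y,p)(t)=0.
\]
The case $y=0$, $p=0$ says that $n_g(t,s):=\delta(t,0,0)(s)$ is alternating.
Subtracting this case from the general one gives $\delta(0,y,p)(t)=0$ for all
$t$. Thus $\delta(t,y,p)=n_g(t,-)$, which is the formula claimed for $g$.
Finally, $\Phi(gg')$ and $\Phi(g)\Phi(g')$ agree on the image of $\rho$. This
contains $L$, so they are equal by \eqref{lemma:algebra}.
\end{proof}

\subsection{Adding a hyperbolic summand}

It remains to show that $\rho$ and $\Phi$ are bijective. The term $\beta(y,m)$
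in \eqref{eq:action} forces $\lambda$ to have a large image when $\beta$ does,
and we can arrange this by enlarging $B$.

\begin{prop}\label{prop:iso}
The homomorphisms $\lambda\colon P\to\Hom(L,C)$ and
$\nu\colon N\to\Alt(L,C)$, $\nu(g):=n_g$, are isomorphisms.
\end{prop}

\begin{proof}
By \eqref{eq:NP}, each is a map between lattices of equal rank. So it is
enough to show that they are onto.

Suppose first that there is a $y_0\in B$ for which
$\beta(y_0,-)\colon B\to C$ is onto. Let $x\in\Hom(L,C)$. As $L$ is free,
$x=\beta(y_0,m')$ for some $m'\in\Hom(L,B)$, and by \eqref{eq:extension} we have
$m'=m_{g'}$ for some $g'$. Then
\[
\rho\bigl(g'\propto(0,-y_0,0)\bigr)=\Phi(g')\propto(0,-y_0,0)=(0,-y_0,x),
\]
so $x$ is in the image of $\lambda$. Next, given $\ell\in\Hom(L,\Z)$, choose
$g$ with $m_g(t)=\ell(t)y_0$. The commutator $[g,g']$ lies in $N$, and
\eqref{eq:commutator} gives
\[
\nu([g,g'])(t,s)=\ell(t)x(s)-\ell(s)x(t).
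\]
Such forms generate $\Alt(L,C)$, so $\nu$ is onto as well.

In general, put
\[
B^+:=B\oplus\Z\oplus C,\qquad\phi^+(y,j,c):=\phi(y)+jc.
\]
The Hessian of $\phi^+$ pairs $y_0=(0,1,0)$ with $(0,0,c)$ to give $c$, so the
proposition holds for $G^+:=G_{\phi^+}$. Since $\phi^+$ restricts to $\phi$, we
may represent it by a map $K(B^+,2)\to K(C,4)$ extending the one which defines
$G$. We obtain a homomorphism $G\to G^+$ inducing the identity of $C$ on
$\pi_2$. It is a weak equivalence on universal covers, so by \eqref{eq:NP} it
identifies the groups $P$ and $N$ for $G$ with those for $G^+$. It also
identifies the maps $\lambda$ and $\nu$, because the formulas
\[
(\lambda p)(t)=q(t,0,p),\qquad
\rho\bigl(g\propto(t,0,0)\bigr)=\bigl(t,\,0,\,\nu(g)(t,-)\bigr)\quad(g\in N)
\]
which determine them are natural for the homomorphism $W^T(G)\to W^T(G^+)$.
Hence the proposition holds for $G$.
\end{proof}

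\begin{proof}[Proof of \eqref{thm:general}]
The groups $\pi_jW$ for $j\geq2$ were found in \S\ref{subsec:groups}. Since
$\lambda$ is an isomorphism, so is $\rho\colon\pi_1W\to V$, and it carries $q$
to $\phi^\sharp$ by \eqref{prop:form}. The homomorphism $\Phi$ maps the
extension \eqref{eq:extension} to the extension
$0\to\Alt(L,C)\to E\to\Hom(L,B)\to0$, inducing $\nu$ on kernels and the identity
on quotients. So $\Phi$ is an isomorphism too. The actions on $\pi_1W$ and
$\pi_2W$ are given by \eqref{prop:action}. Finally, $\pi_0M\approx E$ acts
faithfully on $V$, so the conjugation action of $\Aut(L)$ on it may be computed
in $\Aut(V)$, as was done in \eqref{lemma:algebra}.
\end{proof}

\begin{thebibliography}{GHS09}

\bibitem[BRS06]{BRS}
U.~Bunke, P.~Rumpf and T.~Schick,
\emph{The topology of $T$-duality for $T^n$-bundles},
Rev. Math. Phys. \textbf{18} (2006); arXiv:math/0501487.

\bibitem[EE67]{EE}
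C.~J. Earle and J.~Eells,
\emph{The diffeomorphism group of a compact Riemann surface},
Bull. Amer. Math. Soc. \textbf{73} (1967), 557--559.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine,
\emph{Simplicial homotopy theory},
Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem[GHS09]{GHS}
V.~Gritsenko, K.~Hulek and G.~K. Sankaran,
\emph{Abelianisation of orthogonal groups and the fundamental group of modular
varieties}, J. Algebra \textbf{322} (2009); arXiv:0810.1614.

\bibitem[Gro07]{Gro}
I.~Grojnowski,
\emph{Delocalised equivariant elliptic cohomology},
in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342,
Cambridge Univ. Press, 2007.

\bibitem[Kac90]{Kac}
V.~G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[KSS26]{KSS}
S.~Kallel, H.~Sati and U.~Schreiber,
\emph{Higher-dimensional anyons via higher cohomotopy}, arXiv:2601.03150.

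\bibitem[LT80]{LT}
L.~L. Larmore and E.~Thomas,
\emph{On the fundamental group of a space of sections},
Math. Scand. \textbf{47} (1980), 232--246.

\bibitem[Loo76]{Loo}
E.~Looijenga,
\emph{Root systems and elliptic curves},
Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[PS86]{PS}
A.~Pressley and G.~Segal,
\emph{Loop groups}, Oxford Univ. Press, 1986.

\bibitem[Rez20]{Rez}
C.~Rezk,
\emph{Looijenga line bundles in complex analytic elliptic cohomology},
Tunisian J. Math. \textbf{2} (2020), 1--42; arXiv:1608.03548.

\bibitem[SV24]{SV1}
H.~Sati and A.~A. Voronov,
\emph{Mysterious triality and the exceptional symmetry of loop spaces},
arXiv:2408.13337.

\bibitem[SV26]{SV2}
H.~Sati and A.~A. Voronov,
\emph{The rational homotopy type of a $G$-cyclification}, arXiv:2612.44366.

\bibitem[Whi50]{Whi}
J.~H.~C. Whitehead,
\emph{A certain exact sequence},
Ann. of Math. (2) \textbf{52} (1950), 51--110.

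\end{thebibliography}

\end{document}
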